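\documentclass[letterpaper,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tX}{\tilde X}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\btx}{\tilde{\mathbf{x}}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{Coloring Before Binning:\\ Source Coding Exponents Beyond Expurgation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new single-letter lower bound on the error exponent of lossless source coding with side information at the decoder. The encoder colors each symbol using the characteristic graph and bins the string of colors. The bound is never below those of Kelly and Wagner or of Csisz\'ar and K\"orner. Unless the graph is a disjoint union of cliques, or the reliability function is trivial, it strictly exceeds both on an explicit interval of rates. We also prove a converse. For a bipartite graph and sufficiently reliable side information the two bounds meet as the rate increases to Witsenhausen's rate. This determines the reliability function in that limit and, unless the graph has maximum degree one, shows that even the multi-letter expurgated bound is not tight. As an application we find the reliability of the even typewriter channel just above its zero-error capacity for crossover probabilities up to $0.04$, closing in that range a gap left by Dalai and Polyanskiy.
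\end{abstract}

\section{Introduction}

A memoryless source emits pairs $(X_i,Y_i)$ with law $P$. An encoder describes $X^n$ at rate $R$, and a decoder holding $Y^n$ tries to recover it. The error probability can be made to vanish when $R>H(X|Y)$ \cite{SW}, and its best exponential rate of decay is the reliability function $\theta(R,P)$. The random coding and sphere packing bounds determine $\theta$ up to a critical rate \cite{Gal76}. We are concerned with higher rates.

At those rates the standard bound is the expurgated exponent of Csisz\'ar and K\"orner \cite{CK81}; see \cite{Chen} for an overview and \cite{DJG} for a recent dual derivation. Kelly and Wagner \cite{KW} brought in the characteristic graph $G$, which governs Witsenhausen's zero-error problem \cite{Wit}. Their code is semi-universal, meaning that it needs only the support of $P$, and its exponent is infinite once $R$ exceeds $\log\gamma(G)$, the logarithm of the chromatic number. Below that rate they observed no gain over \cite{CK81} in their examples.

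Further bounds can be imported from channel coding \cite{AD}. The main one is Gallager's multi-letter expurgated bound \cite{Gal65}, which was conjectured to be tight in \cite{SGB}. It was beaten for large symmetric alphabets by algebraic-geometric codes \cite{KTV}, and for typewriter channels by Dalai and Polyanskiy \cite{DP}, who used unions of cosets of a zero-error code. The authors of \cite{DP} asked how expurgation should be modified to exploit zero-error codes in general. They also noted that, for even alphabets, their exponent just above the zero-error capacity is half of the sphere packing bound, and they left that gap open.

We answer the source coding form of their question. Expurgation removes from each bin those pairs of strings whose joint type has $H(\tX|X)<R$. We show that, for any coloring $c$ of $G$, one can remove all pairs with
\[
H(c(\tX)|X)<R
\]
at no cost in rate and without increasing the bound on the number of remaining pairs. The resulting exponent improves the main theorem of \cite{KW} and the exponents of \cite{CK81} at once. The improvement is strict for every nontrivial source whose graph is not a disjoint union of cliques, and it persists when the zeros of such a source are replaced by small positive numbers.

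One would like the new exponent to equal $\theta$. This is false in general, as we explain in Section \ref{sec:limits}. We prove equality at all rates for a class that extends the deterministic side information of \cite{KW}. Our main tightness result is for bipartite graphs, under a low-noise hypothesis, in the limit where $R$ increases to Witsenhausen's rate. It is an analogue of the zero-rate theorem of \cite{SGB} for problems in which zero-error coding is possible.

Several ideas come from earlier work. For the even typewriter our code is essentially that of \cite{DP}. Coloring followed by binning is used to obtain rates in functional compression \cite{Doshi}, and counting the colors seen from one vertex is the idea behind local chromatic numbers \cite{KPS}. Covering the source by repeated expurgation appears in \cite{DJG}. The converse uses the Ramsey argument of Koml\'os \cite{Kom}, which is applied to reliability functions in \cite{BD,SB}. Our study of when the union bound is tight follows in spirit that of the binary symmetric channel in \cite{Lit,BM}.

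Section \ref{sec:def} fixes notation and Section \ref{sec:prop} records three elementary properties. Section \ref{sec:exp} proves the new exponent and compares it with earlier ones. Section \ref{sec:wit} treats the limit at Witsenhausen's rate, and Section \ref{sec:chan} the typewriter channel. Two proofs are deferred to the appendices.

\section{Definitions}
\label{sec:def}

Alphabets are finite, logarithms are binary, and a minimum over the empty set is $\infty$. We use the notation and standard estimates of the method of types \cite{CKbook}. Assume $P_X>0$ and write $W=P_{Y|X}$. As in \cite{KW},
\[
\theta(R,P)=\lim_{\epsilon\downarrow0}\liminf_{n\to\infty}-\frac1n\log\min \mathbb{P}(\hat X^n\ne X^n),
\]
where the minimum is over codes with at most $2^{n(R+\epsilon)}$ messages.

For $a,b\in\cX$ put
\[
g(a,b)=\sum_y\sqrt{W(y|a)W(y|b)},\qquad d(a,b)=-\log g(a,b),\qquad B(a,b)=\sqrt{P_X(a)P_X(b)}\,g(a,b).
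\]
When $g(a,b)>0$, let $t(y|a,b)=\sqrt{W(y|a)W(y|b)}/g(a,b)$, a distribution on $\cY$. The \emph{characteristic graph} $G$ joins distinct $a,b$ when $g(a,b)>0$. Its chromatic number is $\gamma$ and its maximum degree is $\Delta$. Two distinct strings are \emph{adjacent} if $g>0$ in every coordinate. Colorings are proper and act on strings letter by letter. A coloring is \emph{optimal} if it uses $\gamma$ colors.

Let $\Pi$ be the set of symmetric distributions of a pair $(X,\tX)$ supported on $\{g>0\}$. We write $D(\pi\|B)=\sum\pi\log(\pi/B)$, although $B$ is not normalized. If both marginals of $\pi$ equal $Q$, then
\begin{equation}\label{eq:DB}
D(\pi\|B)=D(Q\|P_X)+\E\, d(X,\tX)-H(\tX|X).
\end{equation}

\begin{definition}
For a coloring $c$ of $G$ and a distribution $Q$ on $\cX$,
\[
\kappa_c(G,Q)=\max H(c(\tX)|X),
\]
the maximum being over pairs supported on $\{g>0\}$ with both marginals $Q$.
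\end{definition}

When $c$ is injective this is the functional $\kappa(G,Q)$ of \cite{KW}. The exponent of \cite[Theorem 2]{KW} is
\[
e_{KW}(R)=\min_{Q_{XY}:\ \min(\kappa(G,Q_X),\log\gamma)\ge R}\ D(Q_{XY}\|P)+[R-H_Q(X|Y)]^+ .
\]
It is at least the random coding exponent.

A \emph{metric} is a continuous function $\alpha$ on $\{Q_{XY}:Q_{XY}\ll P\}$. Among the strings $\bx$ that are consistent with the message and have $P^n(\bx,\by)>0$, the $\alpha$-decoder picks one whose joint type with $\by$ minimizes $\alpha$. Let $\mathcal S(\alpha)$ be the set of distributions $\tau$ of $(X,\tX,Y)$ with
\[
\tau_X=\tau_{\tX},\qquad \tau_{XY}\ll P,\qquad \tau_{\tX Y}\ll P,\qquad \alpha(\tau_{\tX Y})\le\alpha(\tau_{XY}),
\]
and let $\Lambda_R(\tau)=D(\tau_{XY}\|P)+[R-H(\tX|X,Y)]^+$. The general and the expurgated exponents of \cite{CK81} are
\begin{align*}
e_{CK}(R,\alpha)&=\min\{\Lambda_R(\tau):\tau\in\mathcal S(\alpha),\ H(\tX|X)\ge R\},\\
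e_{ex}(R)&=R+\min\{D(\pi\|B):\pi\in\Pi,\ H(\tX|X)\ge R\}.
\end{align*}
The usual form of $e_{ex}$ follows from \eqref{eq:DB}. Requiring symmetry costs nothing: averaging $\pi$ with its transpose does not increase $D(\pi\|B)$, and conditional entropy is concave.

\section{Properties of Colorings}
\label{sec:prop}

\begin{property}\label{p:dom}
For a pair supported on $\{g>0\}$ we have $H(c(\tX)|X)\le H(\tX|X)$, with equality if $G$ is a disjoint union of cliques. If $c$ is optimal, then $\kappa_c(G,Q)\le\min(\kappa(G,Q),\log\gamma)$.
\end{property}
\begin{IEEEproof}
The variable $c(\tX)$ is a function of $\tX$, and it takes at most $\gamma$ values if $c$ is optimal. In a disjoint union of cliques, $X$ and $c(\tX)$ determine $\tX$.
\end{IEEEproof}

Call a coloring \emph{merging} if two neighbors of some vertex share a color.

\begin{property}\label{p:merge}
If $G$ is not a disjoint union of cliques, it has an optimal merging coloring.
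\end{property}
\begin{IEEEproof}
Take a component that is not a clique. If it is an odd cycle, color it $1,2,1,2,\dots,3$. Otherwise let $\Delta'$ be its maximum degree. By Brooks' theorem \cite{Die}, an optimal coloring of the component uses at most $\Delta'$ colors, so the neighbors of a vertex of degree $\Delta'$ receive at most $\Delta'-1$ colors. Color the other components optimally from the same palette.
\end{IEEEproof}

\begin{property}\label{p:id}
Let $\tau$ have $(X,\tX)$-marginal $\pi$, and suppose $\tau_{XY},\tau_{\tX Y}\ll P$. If $\E\log P(\tX,Y)\ge\E\log P(X,Y)$, then
\begin{equation}\label{eq:id1}
D(\tau_{XY}\|P)-H(\tX|X,Y)\ge D(\pi\|B)+D(\tau_{Y|X\tX}\|t|\pi).
\end{equation}
If $\tau_{XY}=\tau_{\tX Y}$, then equality holds, and also
\begin{equation}\label{eq:id2}
-\E\log W(Y|X)-H(Y|X,\tX)=\E\,d(X,\tX)+D(\tau_{Y|X\tX}\|t|\pi).
\end{equation}
\end{property}
\begin{IEEEproof}
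The left side of \eqref{eq:id1} is $-H(\tau)-\E\log P(X,Y)$. Compare $\E\log P(X,Y)$ with $\E\log\sqrt{P(X,Y)P(\tX,Y)}$, and use $\sqrt{P(a,y)P(b,y)}=B(a,b)t(y|a,b)$. The same computation with $W$ in place of $P$ gives \eqref{eq:id2}.
\end{IEEEproof}

\section{Improved Exponents for Lossless Source Coding}
\label{sec:exp}

\begin{theorem}\label{t:ach}
Fix $R>0$ and a map $c$ on $\cX$. There are encoders with rates tending to $R$, depending only on $R$ and $c$, with the following property. For every source whose graph is colored by $c$, and every metric $\alpha$, the $\alpha$-decoder has error exponent at least
\[
E(R,c,\alpha)=\min\{\Lambda_R(\tau):\tau\in\mathcal S(\alpha),\ H(c(\tX)|X)\ge R,\ H(c(X)|\tX)\ge R\}.
\]
For the metric $\alpha(Q)=H_Q(X|Y)$ the code is semi-universal, and $E(R,c,\alpha)$ is at least
\begin{equation}\label{eq:su}
e_{su}(R,c)=\min_{Q_{XY}:\ \kappa_c(G,Q_X)\ge R}\ D(Q_{XY}\|P)+[R-H_Q(X|Y)]^+ .
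\end{equation}
For the maximum likelihood metric $\alpha(Q)=-\E_Q\log P(X,Y)$ it is at least
\begin{equation}\label{eq:ec}
e_c(R)=R+\min\{D(\pi\|B):\pi\in\Pi,\ H(c(\tX)|X)\ge R\}.
\end{equation}
\end{theorem}

By Property \ref{p:dom}, $E(R,c,\alpha)\ge e_{CK}(R,\alpha)$ and $e_c(R)\ge e_{ex}(R)$. For an optimal coloring, $e_{su}(R,c)\ge e_{KW}(R)$ as well.

The scheme is as follows. Let $\cU$ be the set of colors, $M=\lceil2^{nR}\rceil$ and $p=(n+1)^{|\cX||\cU|}$. Say that a map $f:\cU^n\to\{1,\dots,M\}$ \emph{serves} $\bx$ if, for every conditional type $V$ from $\cX$ to $\cU$,
\begin{equation}\label{eq:serve}
\bigl|\{\mathbf u\in T_V(\bx):\mathbf u\ne c(\bx),\ f(\mathbf u)=f(c(\bx))\}\bigr|\le 2p\,|T_V(\bx)|/M .
\end{equation}
Lemma \ref{l:maps} below provides $O(n)$ maps $f_j$ that together serve every string.

\emph{Encoder:} Send the type of $\bx$, the least $j$ for which $f_j$ serves $\bx$, and $f_j(c(\bx))$.

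\emph{Decoder:} Apply the $\alpha$-decoder to the strings that produce this message.

Although only $c(\bx)$ is binned, the choice of $j$ depends on all of $\bx$. This is why the constraints in the theorem condition on $X$ and not merely on $c(X)$. Property \ref{p:dom} would fail for the latter.

\subsection{Analysis}

\begin{lemma}\label{l:maps}
There are $\lfloor n\log|\cX|\rfloor+1$ maps such that every $\bx\in\cX^n$ is served by one of them.
\end{lemma}
\begin{IEEEproof}
For a uniformly random $f$, the left side of \eqref{eq:serve} has mean at most $|T_V(\bx)|/M$. There are at most $p$ conditional types, so by Markov's inequality $f$ fails to serve $\bx$ with probability at most $1/2$. With the stated number of independent maps, the expected number of unserved strings is less than one.
\end{IEEEproof}

A \emph{competitor} of $\bx$ is an adjacent string with the same message. Put $\delta_n=n^{-1}\log(2p)$.

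\begin{lemma}\label{l:comp}
If $\bx$ has a competitor with joint type $\pi$, then $H(c(\tX)|X)$ and $H(c(X)|\tX)$ are at least $R-\delta_n$ under $\pi$. The number of such competitors is at most $2^{n(H(\tX|X)-R+\delta_n)}$.
\end{lemma}
\begin{IEEEproof}
Adjacent strings have different color strings. By \eqref{eq:serve}, the competitors of joint type $\pi$ therefore have at most $2^{n(H(c(\tX)|X)-R+\delta_n)}$ color strings among them. This number must be at least one, which gives the first inequality. The second follows because the same $f_j$ serves the competitor. Each color string comes from at most $2^{nH(\tX|X,c(\tX))}$ strings of the given joint type, and multiplying gives the count.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t:ach}]
If the decoder errs on $(\bx,\by)$, there is a competitor $\btx$ such that $(\bx,\btx,\by)$ has a type $\tau\in\mathcal S(\alpha)$. Fix $\tau$ and $\bx$. By Lemma \ref{l:comp}, the number of such $\by$ is at most
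\[
\min\bigl\{2^{nH(Y|X)},\ 2^{n(H(\tX|X)-R+\delta_n+H(Y|X,\tX))}\bigr\}=2^{n(H(Y|X)-[R-\delta_n-H(\tX|X,Y)]^+)}.
\]
There are at most $2^{nH(X)}$ strings $\bx$, and each pair has probability $2^{-n(D(\tau_{XY}\|P)+H(X,Y))}$. So $\tau$ contributes at most $2^{-n(\Lambda_R(\tau)-\delta_n)}$ to the error probability. It contributes nothing unless the two entropy inequalities of Lemma \ref{l:comp} hold. There are polynomially many types, $\mathcal S(\alpha)$ is compact, and all functions involved are continuous on it. Taking a limit point of the dominant types gives the exponent $E(R,c,\alpha)$.

For \eqref{eq:su}, note that a feasible $\tau$ has $\kappa_c(G,\tau_X)\ge R$ and $H(\tX|X,Y)\le H(\tX|Y)\le H(X|Y)$. For \eqref{eq:ec}, Property \ref{p:id} gives $\Lambda_R(\tau)\ge R+D(\pi\|B)$. Averaging $\pi$ with its transpose preserves both entropy constraints and does not increase $D(\pi\|B)$.
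\end{IEEEproof}

\subsection{Comparison with Earlier Exponents}

Let $\pi_1$ be $B$ normalized to a distribution. It is the unique minimizer of $D(\pi\|B)$. Let $R_c$ be the value of $H(c(\tX)|X)$ under $\pi_1$.

\begin{theorem}\label{t:strict}
Suppose that $G$ is not a disjoint union of cliques and that $H(X|Y)<\log\gamma$. Let $c$ be an optimal merging coloring. Then $R_c<\log\gamma$, and for every $R\in(R_c,\log\gamma)$,
\begin{equation}\label{eq:strict}
\theta(R,P)\ge e_c(R)>e_{ex}(R)\ge\max\Bigl\{e_{KW}(R),\ \sup_\alpha e_{CK}(R,\alpha)\Bigr\}.
\end{equation}
For each such $R$ there is also a neighborhood of $P$, among all distributions on $\cX\times\cY$, throughout which $\theta$ strictly exceeds $e_{ex}$, $e_{KW}$ and $\sup_\alpha e_{CK}$.
\end{theorem}

Neither hypothesis can be dropped from \eqref{eq:strict}. For a disjoint union of cliques, $e_c=e_{ex}$. If $H(X|Y)=\log\gamma$, then $\theta$ jumps from $0$ to $\infty$ at $\log\gamma$. For the last assertion we need a version of the scheme that tolerates an improper coloring.

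\begin{lemma}\label{l:two}
For any source, any map $c$ on $\cX$ and any $0<r<R$,
\[
\theta(R,P)\ge\min\Bigl\{R+\min_{H(c(\tX)|X)\ge R-r}D(\pi\|B),\quad r+\min_{c(\tX)=c(X),\ H(\tX|X)\ge r}D(\pi\|B)\Bigr\},
\]
where $\pi$ ranges over the symmetric distributions on $\cX^2$.
\end{lemma}
\begin{IEEEproof}
Bin by the pair $(f(c(\bx)),f'(\bx))$, where $f$ and $f'$ are independent random maps of rates $R-r$ and $r$. To be served, $\bx$ must satisfy \eqref{eq:serve} for $f$. In addition, for each joint type, the number of other strings that share both indices with $\bx$ must not exceed its mean by more than a polynomial factor. After enlarging the polynomial factors, Lemma \ref{l:maps} holds with the same proof. Encode as before.

Consider strings that share the message of $\bx$ and have joint type $\pi$ with it. If their color strings differ from $c(\bx)$, there are at most $2^{n(H(\tX|X)-R+o(1))}$ of them, and both $H(c(\tX)|X)$ and $H(c(X)|\tX)$ are at least $R-r-o(1)$. If their color strings equal $c(\bx)$, there are at most $2^{n(H(\tX|X)-r+o(1))}$, so $H(\tX|X)\ge r-o(1)$.

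The maximum likelihood error probability is at most the sum of $\prod_iB(x_i,\tilde x_i)$ over ordered pairs of distinct strings with a common message. Thus $\pi$ contributes at most $2^{-n(R+D(\pi\|B)-o(1))}$ in the first case and $2^{-n(r+D(\pi\|B)-o(1))}$ in the second. Take limits and symmetrize.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t:strict}]
Suppose $R_c=\log\gamma$. Then each row $B(a,\cdot)$ gives equal mass to the $\gamma$ color classes. The class of $a$ has mass $B(a,a)=P_X(a)$, so $\sum B=\gamma$. On the other hand, the symbols compatible with a given $y$ form a clique, so by Cauchy--Schwarz
\[
\sum_{a,b}B(a,b)=\sum_y\Bigl(\sum_a\sqrt{P(a,y)}\Bigr)^2\le\gamma .
\]
Equality forces every posterior $P(\cdot|y)$ to be uniform on $\gamma$ symbols, contrary to $H(X|Y)<\log\gamma$. Hence $R_c<\log\gamma$.

Fix $R\in(R_c,\log\gamma)$. A minimal subgraph of chromatic number $\gamma$ has minimum degree at least $\gamma-1$. The uniform distribution on its ordered edges and diagonal pairs has $H(\tX|X)\ge\log\gamma$. Mixing in a little of $\pi_1$ gives a distribution $\pi^\circ$ that is feasible for $e_{ex}(R)$ and positive on all of $\{g>0\}$.

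The feasible set for $e_{ex}(R)$ is convex and the objective is strictly convex, so there is a unique minimizer $\pi$. It too is positive on $\{g>0\}$, since otherwise moving toward $\pi^\circ$ would decrease the objective with infinite slope. We claim that under $\pi$
\begin{equation}\label{eq:viol}
H(c(\tX)|X)<R .
\end{equation}
If $\pi=\pi_1$, this says $R_c<R$. Otherwise the constraint is active, so $H(c(\tX)|X)=R-H(\tX|X,c(\tX))$, and the last entropy is positive because $c$ is merging. The feasible set for $e_c(R)$ is thus a compact subset of that for $e_{ex}(R)$ which misses $\pi$. Therefore $e_c(R)>e_{ex}(R)$.

Now let $\tau=\pi\times t$. Since $c(\tX)$ and $Y$ determine $\tX$, \eqref{eq:viol} gives $H(\tX|X,Y)<R$. Property \ref{p:id} then gives $\Lambda_R(\tau)=e_{ex}(R)$. As $\tau_{XY}=\tau_{\tX Y}$, the distribution $\tau$ is feasible for $e_{CK}(R,\alpha)$ for every $\alpha$. Moreover $\tau_{XY}$ is feasible for $e_{KW}(R)$, with value at most $\Lambda_R(\tau)$ because $H(X|Y)=H(\tX|Y)\ge H(\tX|X,Y)$. This proves \eqref{eq:strict}.

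For $P'$ near $P$ the support can only grow, so $\pi$ and $\tau$ remain feasible. The three earlier exponents at $P'$ are therefore at most $e_{ex}(R)+o(1)$ as $P'\to P$, where $e_{ex}(R)$ is evaluated at $P$. Apply Lemma \ref{l:two} with the same $c$. At $P$ its second term is infinite, and its first term tends to $e_c(R)$ as $r\downarrow0$. Fix $r$ so that the first term exceeds $e_{ex}(R)$. Both terms are lower semicontinuous in the source, because $D(\pi\|B)$ is jointly lower semicontinuous and the constraint sets are fixed and compact. The last assertion follows.
\end{IEEEproof}

\emph{Note:} If $\gamma$ equals the clique number, as for perfect graphs, then $\log\gamma$ is Witsenhausen's rate and $e_c$ is finite on the whole interval. For other graphs Witsenhausen's rate may be smaller, and one can apply both theorems to blocks of $k$ symbols. Averaging the $k$ marginals of $\pi$ shows that blocking does not decrease the per-letter value of $e_{ex}$. So $\theta>e_{ex}$ also holds just below $k^{-1}\log\gamma(G^k)$, where $G^k$ is the strong power, whenever this rate exceeds $H(X|Y)$.

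\subsection{Examples}

Let $J$ be the component of $G$ containing $X$; it is also a function of $Y$. Suppose that $U=c(X)$ is independent of $Y$ given $J$. This covers the deterministic side information of \cite{KW}, where $J=Y$. If $Q_{XY}\ll P$ is feasible in \eqref{eq:su}, then $H_Q(U|J)\ge R$, since $X$ and $\tX$ lie in the same component. The distribution $Q'=Q_{UJ}P_{Y|J}$ determines a law for $(X,Y)$ with
\[
D(Q'\|P)=D(Q_{UJ}\|P_{UJ})\le D(Q_{XY}\|P),\qquad H_{Q'}(X|Y)=H_Q(U|J)\ge R.
\]
Hence $e_{su}(R,c)$ is at least the sphere packing bound $\min\{D(Q\|P):H_Q(X|Y)\ge R\}$. That bound is an upper bound on $\theta$ except at the one rate where it jumps to infinity \cite{Gal76,Chen}. So the semi-universal code is optimal at all other rates.

For instance, let $Y$ be a fair bit and let $X$ be $Y$ erased with probability $\varepsilon\in(0,1/2)$. Then $G$ is a path on three vertices, and $c$ is the erasure indicator. Here $R_c=h\bigl(\sqrt\varepsilon/(\sqrt\varepsilon+\sqrt{1-\varepsilon})\bigr)$, with $h$ the binary entropy. An optimal code is elementary, since it suffices to describe the erasure pattern. Yet the exponents of \cite{KW} and \cite{CK81} fall strictly short of it at every rate in $(R_c,1)$.

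\section{The Reliability Function at Witsenhausen's Rate}
\label{sec:wit}

We start with a converse valid for every source. Call a distribution $\tau$ on $\cX\times\cX\times\cZ$ \emph{Gram} if each matrix $\tau(\cdot,\cdot,z)$ is symmetric and positive semidefinite. Define
\[
d^*(Q)=\max\Bigl\{\E_\pi d:\ \pi\in\Pi,\ \pi_X=Q,\ \pi(a,b)\le g(a,b)\sqrt{\pi(a,a)\pi(b,b)}\ \text{ for all }a,b\Bigr\}.
\]

\begin{theorem}\label{t:conv}
Let $Q_{XZ}$ have $X$-marginal $Q$, and suppose that $\{x:Q_{XZ}(x,z)>0\}$ is a clique of $G$ for each $z$. If $R<H(X|Z)$, then
\[
\theta(R,P)\le D(Q\|P_X)+\max\Bigl\{d^*(Q),\ \max_\tau\bigl[\E\,d(X,\tX)-I(Z;\tX|X)\bigr]\Bigr\},
\]
where $\tau$ ranges over the Gram distributions with $\tau_{XZ}=Q_{XZ}$. This remains true with $\limsup$ in the definition of $\theta$.
\end{theorem}

The proof is in Appendix \ref{app:conv}. The last term is a union bound estimate, in which $I(Z;\tX|X)$ is the exponent of a number of competitors that every code must have. The term $d^*(Q)$ covers the case in which the union bound is not tight.

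\subsection{Bipartite Graphs}

Let $G$ be bipartite with at least one edge, and let $c$ be a two-coloring. Witsenhausen's rate is one bit. For a distribution $\mu$ on the edges, put $Q_\mu(a)=\frac12\sum_{e\ni a}\mu(e)$. Define
\begin{equation}\label{eq:F}
F=\frac12\min_\mu\Bigl[D(Q_\mu\|P_X)+\sum_{e}\mu(e)\log\frac{\mu(e)}{2B(e)}\Bigr].
\end{equation}
The objective is strictly convex and has slope $-\infty$ at the boundary. So the minimizer is unique and positive on every edge. From now on $\mu$ is this minimizer and $Q=Q_\mu$. For $e=\{a,b\}$ set
\[
m(e)=\log\frac{2\sqrt{Q(a)Q(b)}}{\mu(e)}\ge0,\qquad w(e)=d(e)-m(e),\qquad S=\frac12\sum_e\mu(e)w(e).
\]
Rearranging \eqref{eq:F} gives $F=D(Q\|P_X)+S$.

\begin{theorem}\label{t:end}
For every source with a bipartite graph having at least one edge,
\[
F\le\lim_{R\uparrow1}e_c(R)\le\lim_{R\uparrow1}\theta(R,P)\le D(Q\|P_X)+\max\Bigl\{d^*(Q),\ \frac12\sum_e\mu(e)[w(e)]^+\Bigr\}.
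\]
Consequently $\lim_{R\uparrow1}\theta(R,P)=F$ whenever
\begin{equation}\label{eq:hyp}
w(e)\ge0\ \text{ for every edge }e,\qquad\text{and}\qquad d^*(Q)\le S .
\end{equation}
Condition \eqref{eq:hyp} holds, with $w>0$, if
\begin{equation}\label{eq:low}
\Delta\max_e g(e)\le\min_a P_X(a)^2 .
\end{equation}
\end{theorem}

For fixed $G$ and $P_X$, condition \eqref{eq:low} asks only that the side information distinguish neighboring symbols well enough.

\begin{IEEEproof}
By compactness, $\lim_{R\uparrow1}e_c(R)\ge e_c(1)$. A distribution $\pi\in\Pi$ has $H(c(\tX)|X)=1$ exactly when half the mass of each row is on the diagonal. These are the distributions
\[
\pi_\nu(a,a)=Q_\nu(a)/2,\qquad \pi_\nu(a,b)=\nu(\{a,b\})/4\quad(a\ne b),
\]
where $\nu$ is a distribution on the edges. Substitution shows that $1+D(\pi_\nu\|B)$ is half the bracket in \eqref{eq:F} evaluated at $\nu$. Hence $e_c(1)=F$.

For the upper bound, let $Z$ be an edge drawn from $\mu$ and let $X$ be a uniformly chosen endpoint. Then $X\sim Q$, $H(X|Z)=1$ and $Q_{Z|X}(e|a)=\mu(e)/(2Q(a))$. Take a Gram $\tau$ with $\tau_{XZ}=Q_{XZ}$, and let $\delta_e=\tau(X\ne\tX|Z=e)$. Given $Z=e$, the law of $(X,\tX)$ is a $2\times2$ matrix with diagonal entries $(1-\delta_e)/2$ and off-diagonal entries $\delta_e/2$. Semidefiniteness gives $\delta_e\le1/2$.

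Write $I(Z;\tX|X)$ as the average of $D(\tau_{Z|X\tX}\|Q_{Z|X})$. Keeping only the terms with $X\ne\tX$, for which $Z$ is determined, gives $I(Z;\tX|X)\ge\sum_e\mu(e)\delta_em(e)$. So for every $\rho\ge1$,
\begin{equation}\label{eq:rho}
\E\,d(X,\tX)-\rho I(Z;\tX|X)\le\frac12\sum_e\mu(e)\bigl[w(e)-(\rho-1)m(e)\bigr]^+ .
\end{equation}
The case $\rho=1$ and Theorem \ref{t:conv} give the upper bound.

Finally assume \eqref{eq:low}. Put $g_0=\max_eg(e)$ and $x=\Delta g_0$. Since $|\cX|\ge\Delta+1$, we have $x\le(\Delta+1)^{-2}\le1/4$. Also $\sum_e\mu(e)m(e)=H(Z|X)\le\log\Delta$, so $2F\ge2S\ge\log(1/x)$. The partial derivatives of the bracket in \eqref{eq:F} are all equal at $\mu$. Averaging them against $\mu$ identifies their common value and yields
\[
w(\{a,b\})=2F+\log\frac{P_X(a)P_X(b)}{Q(a)Q(b)} .
\]
As $Q\le1/2$, condition \eqref{eq:low} gives $w\ge2$. The function $z\log(1/z)$ increases on $(0,1/4]$, and the sum of $\sqrt{Q(a)Q(b)}$ over ordered edges is at most $\Delta$. Using also $\Delta\le x^{-1/2}$,
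\[
d^*(Q)\le\Delta g_0\log\frac1{g_0}=x\Bigl(\log\frac1x+\log\Delta\Bigr)\le\frac32\,x\log\frac1x\le\frac38\log\frac1x\le S .
\]
\end{IEEEproof}

\subsection{The Multi-Letter Expurgated Bound}

Inserting Gallager's $k$-letter bound into the correspondence of \cite{AD} leads to the exponent
\begin{align*}
e_\infty(R)&=\inf_{Q'}\Bigl\{D(Q'\|P_X)+\sup_{\rho\ge1}\rho\bigl[\Psi_{Q'}(\rho)-H(Q')+R\bigr]\Bigr\},\\
\Psi_{Q'}(\rho)&=\sup_{k,\,p}\ -\frac1k\log\sum_{\bx,\btx\in\cX^k}p(\bx)p(\btx)\prod_{i=1}^kg(x_i,\tilde x_i)^{1/\rho}.
\end{align*}
Here $p$ ranges over the distributions on $\cX^k$ whose one-letter marginals average to $Q'$. This allows time sharing and zero-error codes of any length. It still does not reach the single-letter exponent $e_c$.

\begin{theorem}\label{t:multi}
Let $G$ be bipartite with $\Delta\ge2$, and suppose $w(e)>0$ for every edge, as is the case under \eqref{eq:low}. Then $e_\infty(R)<e_c(R)$ for all $R<1$ sufficiently close to $1$.
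\end{theorem}

The proof is in Appendix \ref{app:multi}.

\subsection{Tightness of Theorem \ref{t:ach}}
\label{sec:limits}

Theorem \ref{t:ach} does not give $\theta$ for every source. When $G$ is complete it reduces to \cite{CK81}, which is beaten for symmetric sources on suitable large alphabets by the codes of \cite{KTV}. Tightness at all rates for bipartite graphs would include the binary symmetric source, and with it the asymptotic tightness of the Gilbert--Varshamov bound. We have not been able to decide whether $\lim_{R\uparrow1}\theta(R,P)=F$ holds for every bipartite source without \eqref{eq:hyp}.

\section{Connection to Channel Coding}
\label{sec:chan}

Let $q\ge4$ be even. The typewriter channel on $\mathbb Z_q$ sends $x$ to $x+1$ with probability $\varepsilon$ and to $x$ otherwise. Its zero-error capacity is $\log(q/2)$. Let $E_{ch}(r)$ be its reliability function at rate $r$, and put $\beta=\sqrt{\varepsilon(1-\varepsilon)}$. It is shown in \cite{DP} that the limit of $E_{ch}(r)$ as $r\downarrow\log(q/2)$ is at least $\frac12\log\frac1{2\beta}$, while sphere packing gives the upper bound $\log\frac1{2\beta}$.

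\begin{corollary}
For even $q\ge4$ and $0<\varepsilon\le0.04$,
\[
\lim_{r\downarrow\log(q/2)}E_{ch}(r)=\frac12\log\frac1{2\beta}.
\]
\end{corollary}
\begin{IEEEproof}
Only the upper bound is needed. Consider the source obtained from a uniform input. Its graph is the $q$-cycle, with $g=\beta$ on the edges. By symmetry $\mu$ and $Q$ are uniform, so $w=\log\frac1{2\beta}>0$ and $F=S=\frac12\log\frac1{2\beta}$.

If $\pi$ is feasible for $d^*(Q)$, then $\pi(a,b)\le\beta(\pi(a,a)+\pi(b,b))/2$ on the edges. Its off-diagonal mass $\delta$ therefore satisfies $\delta\le2\beta(1-\delta)$, and $d^*(Q)\le\frac{2\beta}{1+2\beta}\log\frac1\beta$. So \eqref{eq:hyp} holds if
\[
\frac{2\beta}{1+2\beta}\le\frac12\Bigl(1-\frac1{\log(1/\beta)}\Bigr).
\]
The left side increases with $\beta$ and the right side decreases. At $\varepsilon=0.04$ they are $0.281\ldots$ and $0.287\ldots$ respectively.

Now take a channel code $C$ of rate $r>\log(q/2)$ and maximal error probability $\lambda$. A random choice shows that $O(nq^n/|C|)$ translates of $C$ cover $\mathbb Z_q^n$. Naming a translate that contains $\bx$ gives a source code of rate $\log q-r+o(1)$ and error probability at most $\lambda$. Since $\log q-r<1$, the upper bound of Theorem \ref{t:end}, which holds with $\limsup$, gives $E_{ch}(r)\le F$.
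\end{IEEEproof}

\appendices

\section{Proof of Theorem \ref{t:conv}}
\label{app:conv}

We extract a channel code from one bin and show that it contains many confusable pairs. We then show that either the union bound is tight or some pair is very close.

\subsection{Reduction to a Channel Code}

Fix $R'\in(R,H(X|Z))$. Suppose that for infinitely many $n$ there is a code with at most $2^{nR'}$ messages and error probability at most $2^{-n\theta'}$. All limits below are along these $n$ or a subsequence. Put $E=\theta'-D(Q\|P_X)$. We must show that $E$ is at most the maximum in the theorem.

Choose joint types converging to $Q_{XZ}$ and having the same support, and let $Q_n$ be their $X$-marginals. The class $T_{Q_n}$ has probability $2^{-n(D(Q\|P_X)+o(1))}$. So at least half of its strings have conditional error probability at most $2^{-n(E-o(1))}$. Keep those that lie in the most popular bin. This gives a code $C_n\subseteq T_{Q_n}$ for the channel $W$, with
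\[
|C_n|\ge2^{n(H(Q)-R'-o(1))}
\]
and maximal error probability at most $2^{-n(E-o(1))}$.

Let $N_n(\pi')$ be the number of ordered pairs of adjacent codewords with joint type $\pi'$. For $\pi\in\Pi$, let $A(\pi)\in[-\infty,\log|\cX|]$ be the largest limit point of $n^{-1}\log(N_n(\pi_n)/|C_n|)$ over all sequences of types $\pi_n\to\pi$. By a diagonal argument this largest limit point exists and $A$ is upper semicontinuous. Hence the minimum
\[
\Gamma=\min_{\pi\in\Pi}\bigl[\E_\pi d-A(\pi)\bigr]
\]
is attained.

\subsection{Long Lists}

Call a joint type \emph{$\xi$-Gram} if it is entrywise within $\xi$ of an array whose matrices $(\cdot,\cdot,z)$ are all symmetric and positive semidefinite. The next lemma is a form of the argument in \cite{Kom,BD}.

\begin{lemma}\label{l:ramsey}
For each $\xi>0$ there is an integer $\ell(\xi)$ with the following property. For every $n$ and $\bz\in\cZ^n$, any $\ell(\xi)$ strings in $\cX^n$ include two whose joint type with $\bz$ is $\xi$-Gram.
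\end{lemma}
\begin{IEEEproof}
Order the strings, and label each pair $i<j$ by the type of $(\bx_i,\bx_j,\bz)$ rounded to a grid of mesh $\eta$. If there are enough strings, Ramsey's theorem gives $2L$ of them for which all these types are within $\eta$ of one array $\sigma$.

Let $v_i^{az}$ be $n^{-1/2}$ times the indicator vector of the positions where $\bx_i$ has $a$ and $\bz$ has $z$. The $(a,b,z)$ entry of the type of $(\bx_i,\bx_j,\bz)$ is $\langle v_i^{az},v_j^{bz}\rangle$. Let $u^{az}$ and $\bar u^{az}$ be the averages of $v_i^{az}$ over the first and the last $L$ strings. Their squared norms are at most $\sigma(a,a,z)+\eta+1/L$, and their inner product is at least $\sigma(a,a,z)-\eta$. Thus $\|u^{az}-\bar u^{az}\|^2\le4\eta+2/L$.

Since $\sigma(a,b,z)$ is within $\eta$ of $\langle u^{az},\bar u^{bz}\rangle$, each of the types is within $2\eta+\sqrt{4\eta+2/L}$ of the array $\langle u^{az},u^{bz}\rangle$. That array is symmetric and positive semidefinite for each $z$. Take $\eta$ small and $L$ large.
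\end{IEEEproof}

\begin{lemma}\label{l:list}
Let $\nu_n\to\nu$ be joint types on $\cX\times\cZ$ under which each $z$ occurs only with the symbols of a clique. Let $L(\bz)$ be the set of codewords having joint type $\nu_n$ with $\bz$. Suppose that for infinitely many $n$,
\[
\sum_{\bz:\,|L(\bz)|>n}|L(\bz)|^2\ge|C_n|\,2^{n(b-o(1))}.
\]
Then some Gram $\tau$ with $\tau_{XZ}=\nu$ satisfies $A(\tau_{X\tX})\ge b-H_\tau(Z|X,\tX)$.
\end{lemma}
\begin{IEEEproof}
Let $\xi_n\to0$ so slowly that $\ell(\xi_n)\le n$. In a list with $|L(\bz)|>n$, every subset of size $n$ contains a $\xi_n$-Gram pair. By double counting, the list contains at least $|L(\bz)|^2/n^2$ such ordered pairs, and they are adjacent. One of the polynomially many types, say $\tau_n$, therefore accounts for at least $|C_n|2^{n(b-o(1))}$ triples $(\bx,\btx,\bz)$. Each pair lies in at most $2^{nH_{\tau_n}(Z|X,\tX)}$ of these triples. Let $\tau$ be a limit point of $\tau_n$.
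\end{IEEEproof}

\begin{lemma}\label{l:many}
Some Gram $\tau$ with $\tau_{XZ}=Q_{XZ}$ satisfies $\Gamma\le\E_\tau d-I_\tau(Z;\tX|X)$.
\end{lemma}
\begin{IEEEproof}
Form the lists $L(\bz)$ with the types chosen above. Then
\[
\sum_\bz|L(\bz)|=|C_n|\,2^{n(H(Z|X)+o(1))}\ge2^{n(H(Z)+H(X|Z)-R'-o(1))}.
\]
At most $2^{n(H(Z)+o(1))}$ lists are nonempty, and $H(X|Z)>R'$. So the lists of size at most $n$ contribute a vanishing fraction of the sum. Lemma \ref{l:list} applies with $b=H(Z|X)$ and gives $A(\tau_{X\tX})\ge I_\tau(Z;\tX|X)$.
\end{IEEEproof}

\subsection{Error Analysis}

The following lemma, together with Lemma \ref{l:many}, proves the theorem.

\begin{lemma}
$E\le\max\{\Gamma,d^*(Q)\}$.
\end{lemma}
\begin{IEEEproof}
Let $\pi^*$ attain $\Gamma$, which is finite by Lemma \ref{l:many}. Pass to a subsequence and to types $\pi_n\to\pi^*$ that attain $A(\pi^*)$. Put $\tau^*=\pi^*\times t$, and extend $\pi_n$ to types $\tau_n\to\tau^*$ whose conditional laws are supported on the supports of $t(\cdot|a,b)$. Define
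\[
b=A(\pi^*)+H_{\tau^*}(Y|X,\tX),\qquad s=-\E_{\tau^*}\log W(Y|X).
\]
By \eqref{eq:id2}, $s-b=\Gamma$. The number of triples $(\bx,\btx,\by)$ of type $\tau_n$ with $\bx,\btx$ distinct codewords is $N=|C_n|2^{n(b+o(1))}$. In each of them, both $W^n(\by|\bx)$ and $W^n(\by|\btx)$ equal $2^{-n(s+o(1))}$.

Let $L'(\by)$ and $L''(\by)$ be the lists defined by the $(X,Y)$- and $(\tX,Y)$-marginals of $\tau_n$. Both marginals tend to $\tau^*_{XY}$. A given $\by$ lies in at most $|L'(\by)||L''(\by)|$ of the triples. One of the following cases holds for infinitely many $n$.

\emph{Case 1: in at least half of the triples, both lists have size at most $n$.} Then at least $N/(2n^2)$ different strings $\by$ occur in the triples. Each is decoded wrongly for at least one of two distinct codewords. Summing the error probabilities of all codewords gives
\[
|C_n|\,2^{-n(E-o(1))}\ge N\,2^{-n(s+o(1))}.
\]
Hence $E\le s-b=\Gamma$.

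\emph{Case 2: in at least half of the triples, one of the lists is longer than $n$.} Then $\sum_{|L(\by)|>n}|L(\by)|^2\ge N/4$ for $L=L'$ or for $L=L''$. Apply Lemma \ref{l:list} with $\cZ=\cY$. It gives a Gram $\tau$ with $\tau_{XY}=\tau^*_{XY}$, whose marginal $\pi=\tau_{X\tX}$ satisfies $A(\pi)\ge b-H_\tau(Y|X,\tX)$. By the definition of $\Gamma$ and by \eqref{eq:id2},
\[
\Gamma\le\E_\pi d-A(\pi)\le\E_\pi d+H_\tau(Y|X,\tX)-b=\Gamma-D(\tau_{Y|X\tX}\|t|\pi).
\]
So the divergence vanishes and $\tau=\pi\times t$. For an edge $\{a,a'\}$ choose $y$ with $W(y|a)W(y|a')>0$. Semidefiniteness gives $\tau(a,a',y)^2\le\tau(a,a,y)\tau(a',a',y)$, which simplifies to
\[
\pi(a,a')\le g(a,a')\sqrt{\pi(a,a)\pi(a',a')} .
\]
Since $\pi_X=Q$, it follows that $\E_\pi d\le d^*(Q)$.

Finally, $A(\pi)>-\infty$, so along a subsequence there are adjacent codewords whose joint types tend to $\pi$. For one such pair there are $2^{n(H_\tau(Y|X,\tX)+o(1))}$ outputs with joint type tending to $\tau$. Each has probability $2^{-n(s+o(1))}$ under both codewords and is decoded wrongly for one of them. By \eqref{eq:id2}, $E\le s-H_\tau(Y|X,\tX)=\E_\pi d\le d^*(Q)$.
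\end{IEEEproof}

\section{Proof of Theorem \ref{t:multi}}
\label{app:multi}

Write $\psi(\rho)=\Psi_Q(\rho)-H(Q)+1$. It suffices to prove that $\sup_{\rho\ge1}\rho\psi(\rho)<S$. For then $e_\infty(R)\le e_\infty(1)<F$ for all $R\le1$, while $\lim_{R\uparrow1}e_c(R)\ge F$. We bound $\psi$ in two ways by resampling from a posterior. This is a probabilistic form of Elias' argument; see also \cite{AG}.

Fix $k$ and $p$, and draw $X^k\sim p$. Pass $X^k$ through the memoryless channel $Q_{Z|X}$ from the proof of Theorem \ref{t:end}, and let $\tX^k$ be a conditionally independent copy of $X^k$ given $Z^k$. The average $\tau$ of the laws of $(X_i,\tX_i,Z_i)$ is Gram, with $\tau_{XZ}=Q_{XZ}$. Jensen's inequality gives
\[
-\log\sum_{\bx,\btx}p(\bx)p(\btx)\prod_ig(x_i,\tilde x_i)^{1/\rho}\le\frac k\rho\,\E_\tau d+I(X^k;\tX^k).
\]
By the Markov property, $I(X^k;\tX^k)=I(Z^k;\tX^k)-I(Z^k;\tX^k|X^k)$. The first term is at most $k(H(Q)-1)$. The second is at least $kI_\tau(Z;\tX|X)$, since $H(Z^k|X^k)=kH(Z|X)$ and $H(Z^k|X^k,\tX^k)\le kH_\tau(Z|X,\tX)$. So \eqref{eq:rho} yields
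\begin{equation}\label{eq:psi}
\rho\psi(\rho)\le\frac12\sum_e\mu(e)\bigl[w(e)-(\rho-1)m(e)\bigr]^+ .
\end{equation}
Because $\Delta\ge2$ and $\mu>0$, some $m(e)$ is positive. As $w>0$, the right side of \eqref{eq:psi} is less than $S$ for every $\rho>1$. It is also nonincreasing in $\rho$.

For $\rho=1$, replace $Q_{Z|X}$ by a channel $V\ll W$ with output $Y$. Expand each $g$ as a sum over $y$ and apply Jensen's inequality to the law of $(X^k,\tX^k,Y^k)$. This gives
\[
-\log\sum_{\bx,\btx}p(\bx)p(\btx)\prod_ig(x_i,\tilde x_i)\le kD(V\|W|Q)+I(X^k;Y^k),
\]
and hence $\Psi_Q(1)\le D(V\|W|Q)+I(Q,V)$. Choose $V=\tau_{Y|X}$, where now $\tau=\pi_\mu\times t$. By \eqref{eq:id2} and the chain rule,
\begin{align*}
D(V\|W|Q)+I(Q,V)&=\E\,d(X,\tX)+I(X;\tX)-I(X;\tX|Y)\\
&=S+H(Q)-1-I(X;\tX|Y).
\end{align*}
The last step uses \eqref{eq:DB} and $1+D(\pi_\mu\|B)=D(Q\|P_X)+S$. If $y$ is compatible with both ends of $e=\{a,b\}$, the corresponding $2\times2$ minor of $\tau(\cdot,\cdot,y)$ is
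\[
\tfrac14W(y|a)W(y|b)Q(a)Q(b)\bigl(1-2^{2w(e)}\bigr)\ne0 .
\]
So $I(X;\tX|Y)>0$ and $\psi(1)<S$.

Since $g\le1$, the function $\psi$ is nonincreasing. Choose $\rho_0>1$ with $\rho_0[\psi(1)]^+<S$. This bounds $\rho\psi(\rho)$ away from $S$ on $[1,\rho_0]$, and \eqref{eq:psi} does so on $[\rho_0,\infty)$. The theorem follows.

\end{document}
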